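\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\RP}{{\mathbf{RP}}}
\newcommand{\CP}{{\mathbf{CP}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tc}{{\mathsf{TC}}}
\newcommand{\cat}{{\mathsf{cat}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Sq}{{\mathrm{Sq}}}

\begin{document}

\title[Collision free motion planning]{Collision free motion planning in closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the configuration space $F(M,n)$ of $n$ labelled points in a closed manifold $M$ of dimension $m\ge 3$. For every $n$ we show that its category is $(m-1)n+2$ if $M$ is aspherical, and that its topological complexity is $2(m-1)n+3$ if $M$ is negatively curved. When $\pi_1(M)=\Z_2$ the category has this maximal value exactly if $M$ is essential and $n\le m+1$. We also prove a sharp upper bound independent of $m$ and show that the topological complexity is $2n+3$ for the $K3$ surface and for many highly connected manifolds.
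\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ robots move in a manifold $M$ and must not meet. The states of this system form the configuration space
$$F(M,n)=\{(x_1,\dots,x_n)\in M^n;\ x_i\ne x_j \mbox{ for } i\ne j\}.$$
The number of continuous rules needed to steer the system between arbitrary states is the topological complexity of this space, introduced by Farber \cite{F1}. For a space $X$, the number $\tc(X)$ is the least size of an open cover of $X\times X$ by sets over which the end point fibration $X^{[0,1]}\to X\times X$ has sections. The Lusternik--Schnirelmann category $\cat(X)$ is the least size of an open cover of $X$ by sets contractible in $X$. Both invariants equal $1$ for a point, and $\tc(X)\le 2\cat(X)-1$.

Throughout the paper $M$ is a closed connected smooth manifold of dimension $m\ge 2$. The Fadell--Neuwirth fibrations \cite{FN} show that $F(M,n)$ is homotopy equivalent to a finite complex of dimension
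$$d=(m-1)n+1.$$
Therefore
\begin{equation}\label{dim}
\cat(F(M,n))\le (m-1)n+2,\qquad \tc(F(M,n))\le 2(m-1)n+3.
\end{equation}

The topological complexity of $F(\R^m,n)$ was found by Farber and Yuzvinsky \cite{FY} and by Farber and Grant \cite{FG}. Cohen and Farber \cite{CoF} treated the orientable surfaces; in genus at least two the answer is $2n+3$. For closed manifolds of higher dimension, other than spheres, the computations known to us concern two robots, as in \cite{IZ}; see the survey \cite{Co}. The purpose of this paper is to solve the problem for any number of robots in several large classes of manifolds.

We say that $M$ \emph{dominates} a closed connected smooth $m$-manifold $N$ if there is a field $\kk$ over which both are orientable and a map $M\to N$ whose degree is nonzero in $\kk$. Every $M$ dominates itself. Our main result is the following.

\begin{theorem}\label{thm1}
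Suppose that $M$ dominates an aspherical manifold $N$, and let $n\ge 1$.

{\rm (i)} One has $\cat(F(M,n))=(m-1)n+2$.

{\rm (ii)} If $m\ge 3$ and every nontrivial element of $\pi_1(N)$ has cyclic centralizer, then
$$\tc(F(M,n))=2(m-1)n+3.$$
\end{theorem}

Statement (ii) covers all closed aspherical manifolds of dimension $m\ge 3$ with word hyperbolic fundamental group, in particular all closed negatively curved manifolds, and their connected sums with arbitrary manifolds. For $n=1$ and $M=N$ it is due to Dranishnikov \cite{Dr}, who sharpened a result of Farber and Mescher \cite{FM}. Note that $F(M,n)$ is not aspherical when $m\ge3$ and $n\ge2$.

Costa and Farber \cite{CF} asked how a small fundamental group improves the dimensional bound for $\tc$. In \S\ref{crit} we extend their canonical class from two points to $n$ points, and use it to characterize equality in the first inequality (\ref{dim}) for every $M$ with $m\ge 3$. For the group of order two the answer depends on the number of robots:

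\begin{theorem}\label{thm2}
Let $m\ge 3$ and $\pi_1(M)=\Z_2$, and let $w$ generate $H^1(M;\Z_2)$. Then $\cat(F(M,n))=(m-1)n+2$ if and only if
$$w^m\ne 0\quad\mbox{and}\quad n\le m+1.$$
In particular, $\tc(F(M,n))\le 2(m-1)n+1$ for all $n\ge m+2$.
\end{theorem}

The case $n=1$ is a theorem of Berstein \cite{Bers}.

Our next bound does not involve the dimension. We say that $M$ has a \emph{handle decomposition of length} $c\ge1$ if it is obtained from a disc in $c$ steps, each attaching finitely many disjoint handles of indices between $1$ and $m-1$, followed by one $m$-handle. One can always take $c=m-1$.

\begin{theorem}\label{thm3}
Suppose that $M$ has a handle decomposition of length $c$.

{\rm (i)} One has $\cat(F(M,n))\le cn+2$ and $\tc(F(M,n))\le 2cn+3$.

{\rm (ii)} Let $P$ and $P'$ be $m$-dimensional products of $c+1$ spheres of positive dimensions. If some map $M\to P\vee P'$ has nonzero mod $2$ degree on both summands, then both inequalities are equalities for all $n\ge 2$.
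\end{theorem}

The manifolds $P\sharp P'$ show that (i) is sharp for all $1\le c\le m-1$. The $K3$ surface has a decomposition of length one \cite{HKK} and, as a topological manifold, has three connected summands $S^2\times S^2$, see \cite{Fr}. Hence
$$\tc(F(K3,n))=2n+3\quad\mbox{for } n\ge 2.$$
For $k\ge3$ every $(k-1)$-connected $2k$-manifold has a decomposition of length one \cite{Sm}, so the same formula holds if it has two summands $S^k\times S^k$. Without any assumption on summands one still has $\tc(F(M,n))=2n+O(1)$ when $c=1$, because of a universal lower bound:

\begin{theorem}\label{thm4}
If $m\ge 3$ then $\tc(F(M,n))\ge 2n-7$.
\end{theorem}

\begin{proof}
We use the idea of the mapping theorem of Grant, Lupton and Oprea \cite{GLO}. Assume that $n\ge5$ and place the first four robots at fixed points $q_1,\dots,q_4$. For $s=1,2$ map $Y=(S^{m-1})^{n-4}$ to $F(M,n)$ by letting the other robots run over small spheres of distinct radii centred at $q_s$. Pull the end point fibration back to $Y\times Y$ by the product of these two maps. We claim that each of the $2(n-4)$ spherical generators of $H^\ast(Y\times Y;\Q)$ vanishes on the total space. Their product is nonzero, so the theorem then follows from the cup-length bound of Schwarz \cite{Sch}.

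By forgetting robots we reduce the claim to $n=5$. Let $X=F(M,5)$ and let $t_1,t_2\in\pi_{m-1}(X)$ be the classes of the two maps. The components of the total space correspond to the elements $g\in\pi_1(X)$, and the connecting homomorphism of such a component sends the generators of $\pi_{m-1}(Y\times Y)$ to $\pm t_1$ and $\pm g t_2$. The rational Hurewicz map of a loop space is injective \cite{MM}. So if $t_1$ and $gt_2$ are linearly independent, the transgression is injective on $H_{m-1}(Y\times Y;\Q)$ and the claim follows.

Forgetting the second robot kills $gt_2$. By symmetry it suffices to show that it sends $t_1$ to an element of infinite order. This element is the sphere about $q_1$ in the fibre
$$M-\{q_1,q_3,q_4\}\simeq (M-q_4)\vee S^{m-1}\vee S^{m-1}$$
of $F(M,4)\to F(M,3)$. A homotopy class of a fibre which dies in the total space has trivial Whitehead products. But the Whitehead product of the spheres about $q_1$ and $q_3$ has infinite order.
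\end{proof}

These results do not give a formula for every manifold. For instance, we do not determine $\tc(F(M,n))$ when $M$ is $\RP^k$, $\CP^k$ or the torus $T^k$ with $k\ge3$.

\section{Necessary and sufficient condition for $\cat(F(M,n))=(m-1)n+2$}\label{crit}

For a simplicial complex $X$ let $D_n(X)\subset X^n$ be the union of the diagonals $\{x_i=x_j\}$, $i<j$. It is a subcomplex of the product triangulation, and we write $D$ when no confusion is possible. Unlike the configuration space, the pair $(X^n,D)$ is functorial for all maps; compare \cite{BG}. The symbol $\OO$ denotes the orientation system of $M$ or of $M^n$.

Put $F=F(M,n)$. For any local system $A$ on $M^n$, Poincar\'e--Lefschetz duality gives
\begin{equation}\label{dual}
\begin{aligned}
H^j(F;A)&\cong H_{mn-j}(M^n,D;A\otimes\OO),\\
H^j(M^n,D;A)&\cong H_{mn-j}(F;A\otimes\OO).
\end{aligned}
\end{equation}
These isomorphisms are natural in $A$ and compatible with duality in $M^n$. We also use the Berstein--Schwarz theorem, see \cite{DR}: \emph{a connected finite complex $X$ of dimension at most $d$ has $\cat(X)=d+1$ if and only if its classifying map induces a nonzero homomorphism on $H^d$ for some local system.}

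Let $X$ be connected, with fundamental group $\pi$ and universal cover $\tilde X$. The preimage $\tilde D_n\subset\tilde X^n$ of $D_n(X)$ is the union of the sets $\{x_j=gx_i\}$, where $i<j$ and $g\in\pi$.

\begin{lemma}\label{lm1}
The group $H_j(\tilde X^n,\tilde D_n)$ vanishes for $j<n-1$, and
$$S_n=H_{n-1}(\tilde X^n,\tilde D_n)$$
is free abelian. A map $X\to X'$ inducing an isomorphism on $\pi_1$ induces an isomorphism of the $\Z[\pi^n]$-modules $S_n$. If $X$ is aspherical then $H_j(\tilde X^n,\tilde D_n)=0$ also for $j>n-1$.
\end{lemma}

\begin{proof}
For $n=1$ we have $\tilde D_1=\emptyset$ and $S_1=\Z$. Let $n\ge2$ and put $B=\tilde D_{n-1}\times\tilde X$. Then $\tilde D_n$ is the union of $B$ and the graphs $\{x_n=gx_i\}$, which are pairwise disjoint outside $B$. Hence
$$H_j(\tilde D_n,B)=\bigoplus_{i<n,\ g\in\pi}H_j(\tilde X^{n-1},\tilde D_{n-1}).$$
By induction and the K\"unneth theorem, the projection
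$$H_j(\tilde X^n,B)\to H_j(\tilde X^{n-1},\tilde D_{n-1})$$
is an isomorphism for $j\le n-1$, since $H_1(\tilde X)=0$. It is an isomorphism for all $j$ if $\tilde X$ is contractible. Each graph is a section of the projection. In this range of $j$ the exact sequence of the triple therefore identifies $H_j(\tilde X^n,\tilde D_n)$ with the kernel of the summation map
$$\bigoplus_{i<n,\ g\in\pi}H_{j-1}(\tilde X^{n-1},\tilde D_{n-1})\to H_{j-1}(\tilde X^{n-1},\tilde D_{n-1}).$$
This identification is natural, and all statements follow.
\end{proof}

By the universal coefficient theorem,
\begin{equation}\label{univ}
H^{n-1}(X^n,D;A)=\Hom_{\Z[\pi^n]}(S_n,A).
\end{equation}
We call the class
$$\kappa_n\in H^{n-1}(X^n,D;S_n)$$
corresponding to the identity the \emph{collision class}. The proof of Lemma \ref{lm1} shows that $S_2$ is the augmentation ideal of $\Z[\pi]$. Up to sign, the image of $\kappa_2$ in $H^1(X\times X;S_2)$ is the canonical class of Costa and Farber \cite{CF}.

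\begin{theorem}\label{thm5}
Let $m\ge3$, let $f:M\to K=K(\pi_1(M),1)$ be the classifying map, and put $\theta=f_\ast[M]\in H_m(K;\OO)$. Then $\cat(F(M,n))=(m-1)n+2$ if and only if the image of $\theta^{\times n}=\theta\times\dots\times\theta$ in
$$H_{mn}(K^n,D_n(K);\OO)$$
is nonzero.
\end{theorem}

\begin{proof}
Since $m\ge3$, the restriction $\phi:F\to K^n$ of $f^n$ is the classifying map of $F$. As $F$ is homotopy equivalent to a finite complex, the group of characters of $H^d(F;A)$ with values in $\Q/\Z$ is $H_d(F;\Hom(A,\Q/\Z))$. Also, the characters of $H_d(K^n;A)$ form the group $H^d(K^n;\Hom(A,\Q/\Z))$. Thus, by the Berstein--Schwarz theorem, $\cat(F)=d+1$ if and only if $\phi_\ast$ is nonzero on $H_d$ for some local system.

Let $z\in H_d(F;S_n\otimes\OO)$ be dual to $\kappa_n$ under (\ref{dual}). By (\ref{univ}), every $d$-dimensional homology class of $F$ is the image of $z$ under a homomorphism of coefficients. So $\cat(F)=d+1$ if and only if the class
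$$\phi_\ast(z)=\kappa_n\cap\theta^{\times n}\in H_d(K^n;S_n\otimes\OO)$$
is nonzero. Here $\theta^{\times n}$ is regarded as a relative class.

Finally, the cap product with a cocycle representing $\kappa_n$ is a map
$$C_\ast(\tilde K^n,\tilde D_n)\to S_n\otimes C_{\ast-n+1}(\tilde K^n)$$
of complexes of free $\Z[\pi^n]$-modules. By Lemma \ref{lm1} it is an isomorphism on homology, hence a chain homotopy equivalence. So the cap product with $\kappa_n$ is injective on $H_{mn}(K^n,D;\OO)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $\pi=\pi_1(N)$; this group is torsion free and nontrivial. For $M=N$ and $m\ge3$, statement (i) is immediate from Theorem \ref{thm5}, since $\dim D<mn$. For (ii) we need more, namely a nonzero class in $H^d(F)$ which is a product with one factor for each robot.

Choose an infinite cyclic subgroup $C\subset\pi$. Let
$$\mu\in H^m(N;\kk[\pi]),\qquad \beta\in H^{m-1}(N;\kk[\pi/C])$$
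be Poincar\'e dual to generators of $H_0(N;\kk[\pi])=\kk$ and of $H_1(N;\kk[\pi/C])=H_1(C;\kk)=\kk$. Let $g:M\to N$ have nonzero degree in $\kk$, and let $\phi:F\to N^n$ be the restriction of $g^n$.

\begin{lemma}\label{lm2}
The class $\gamma=\mu\times\beta\times\dots\times\beta$ of degree $d$ satisfies $\phi^\ast(\gamma)\ne0$.
\end{lemma}

\begin{proof}
Put $H=1\times C^{n-1}\subset\pi^n$. The class $\gamma$ has coefficients in $A=\kk[\pi^n/H]$, and its dual $\tau$ generates
$$H_{n-1}(N^n;A)=H_{n-1}(\tilde N^n/H;\kk)=H_{n-1}(\Z^{n-1};\kk)=\kk.$$
The dual of $(g^n)^\ast\gamma$ is mapped by $g^n$ to $(\deg g)^n\tau$. By (\ref{dual}) it suffices to show that $\tau$ is nonzero in $H_{n-1}(N^n,D;A)$. This follows if we prove that
\begin{equation}\label{vanish}
H_{n-1}(\tilde D_n/H;\kk)=0.
\end{equation}

Call a nonempty intersection of one or more of the sets $\{x_j=ax_i\}$, $i<j$, $a\in\pi$, a \emph{flat}. (The poset of flats is studied in \cite{BiG}.) A flat determines a partition of $\{1,\dots,n\}$ into $r\le n-1$ blocks of linked coordinates. Since $\pi$ acts freely, choosing one coordinate from each block identifies the flat with the contractible space $\tilde N^r$, and a strictly smaller flat has strictly fewer blocks.

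The flats cover $\tilde D_n$ and are closed under nonempty intersections. Hence their homotopy colimit maps by equivariant homotopy equivalences of underlying spaces both to $\tilde D_n$ and to the order complex of the poset of flats. We obtain a spectral sequence
$$E^1_{pq}=\bigoplus_\sigma H_q(H_\sigma;\kk)\ \Longrightarrow\ H_{p+q}(\tilde D_n/H;\kk),$$
where $\sigma$ runs over the $H$-orbits of chains $Z_0\supsetneq\dots\supsetneq Z_p$ of flats and $H_\sigma$ is the stabilizer.

The flat $Z_p$ has at most $n-1-p$ blocks. If $(h_1,\dots,h_n)\in H$ preserves $Z_p$ and the equation $x_j=ax_i$ holds on $Z_p$, then $h_j=ah_ia^{-1}$. So an element of $H_\sigma$ is determined by one coordinate in each block, and it is trivial on the block containing $1$. Thus $H_\sigma$ is free abelian of rank at most $n-2-p$. It follows that $E^1_{pq}=0$ for $p+q\ge n-1$, which proves (\ref{vanish}).
\end{proof}

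The map $\phi$ factors up to homotopy through the classifying map of $F$. Hence Lemma \ref{lm2} and the Berstein--Schwarz theorem prove statement (i).

From now on we assume that $m\ge3$ and that centralizers of nontrivial elements of $\pi$ are cyclic. The next lemma is a form of the argument of Dranishnikov \cite{Dr}; we give the proof of the version that we need.

\begin{lemma}\label{lm3}
Let $Y$ be a manifold and let $\psi=(\psi_1,\psi_2):Y\to N\times N$ be a map. Suppose that $Y$ is covered by $p>m$ open sets on each of which $\psi_1$ and $\psi_2$ are homotopic. Then $\psi^\ast$ vanishes on $H^p(N\times N;A)$ for every local system $A$.
\end{lemma}

\begin{proof}
Let $G=\pi\times\pi$ act on the set $\pi$ by $(a,b)x=axb^{-1}$, and let $\Delta$ be the full simplex with vertex set $\pi$. The covering $(\tilde N\times\tilde N)\times_G\pi$ of $N\times N$ is the space of homotopy classes of paths in $N$ relative to their end points. So $\psi$ lifts to it over each of the $p$ sets. A partition of unity combines these lifts into a lift of $\psi$ to the Borel construction $(\tilde N\times\tilde N)\times_G\Delta^{(p-1)}$. It is therefore enough to find a $G$-complex $\Sigma\supset\Delta^{(p-1)}$ whose Borel cohomology $H^p_G(\Sigma;A)$ is zero.

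Every nontrivial element of $\pi$ lies in a unique maximal cyclic subgroup $Z$, its centralizer. If $b\ne1$ normalizes $Z$ then $b^2$ centralizes $Z$; thus $1\ne b^2\in Z$, and $b\in Z$. So $Z$ is its own normalizer. Call the cosets $xZ$ of maximal cyclic subgroups \emph{lines}. Two distinct points of $\pi$ lie on exactly one line, and $G$ permutes the lines. The stabilizer of a point is isomorphic to $\pi$, that of a line to $Z\times Z$, and that of an incident pair of a point and a line to $Z$.

Let $L\subset\Delta$ be the union of the full simplices spanned by the lines. They are contractible, meet only in vertices, and contain all vertices. The Mayer--Vietoris sequence and the above list of stabilizers show that $H^j_G(L;A)=0$ for $j>m$.

Suppose that $(a,b)\ne(1,1)$ preserves a finite nonempty set $\sigma\subset\pi$. Some power $(a^r,b^r)\ne(1,1)$ fixes $\sigma$ pointwise, so $a^r=xb^rx^{-1}$ for all $x\in\sigma$. Then $b^r\ne1$, and $x^{-1}y$ centralizes $b^r$ for all $x,y\in\sigma$. Hence $\sigma$ lies on a line. This shows that $G$ acts freely on the simplices outside $L$. For $\Sigma=L\cup\Delta^{(p-1)}$ we get $H^p_G(\Sigma,L;A)=0$, and so $H^p_G(\Sigma;A)=0$.
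\end{proof}

Suppose now that $\tc(F)\le 2d=2m+(n-1)(2m-2)$. Take a cover of $F\times F$ by $2d$ open sets admitting sections of the end point fibration, and divide it into $n$ families of sizes
$$p_1=2m,\qquad p_2=\dots=p_n=2m-2.$$
Since $m\ge3$, every $p_i$ exceeds $m$. Let $Y_i$ be the union of the $i$-th family, and define $\psi^i:F\times F\to N\times N$ by $\psi^i(x,y)=(g(x_i),g(y_i))$. The two components of $\psi^i$ are homotopic on each set of the cover. By Lemma \ref{lm3}, the class $(\psi^1)^\ast(\mu\times\mu)$ vanishes on $Y_1$, and $(\psi^i)^\ast(\beta\times\beta)$ vanishes on $Y_i$ for $i\ge2$. Hence the cup product of these $n$ classes is zero.

Up to sign and the order of the coefficient factors, this product equals $\phi^\ast(\gamma)\times\phi^\ast(\gamma)$. It is nonzero by Lemma \ref{lm2} and the K\"unneth theorem over $\kk$. This contradiction, together with (\ref{dim}), proves statement (ii).

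\section{Proof of Theorem \ref{thm2}}

We apply Theorem \ref{thm5} with $K=\RP^\infty$. Let $e_j$ be its $j$-dimensional cell. The group $H_m(K;\OO)$ is zero unless $w_1(M)=(m+1)w$, in which case it has order two and is generated by $e_m$. So $w^m=0$ implies $\theta=0$, and the category is not maximal. Assume from now on that $w^m\ne0$. Then $\theta=[e_m]$, and $\partial e_{m+1}=\pm2e_m$ with coefficients in $\OO$.

Write $H^\ast(K^n;\Z_2)=\Z_2[x_1,\dots,x_n]$ and consider the Vandermonde polynomial
$$V=\prod_{i<j}(x_i+x_j).$$
It is the sum of all monomials whose exponents are a permutation of $0,1,\dots,n-1$. Each factor vanishes on one diagonal, so $V$ lifts to $H^\ast(K^n,D;\Z_2)$. If $n\le m+1$, the monomial $x_1^m\cdots x_n^m$ has coefficient $1$ in $V\cdot\prod_ix_i^{m+1-i}$. Thus $\theta^{\times n}$ is nonzero modulo $D$, and the category is maximal.

Conversely, suppose that $\theta^{\times n}$ is nonzero modulo $D$. Then there is a class $u\in H^{mn}(K^n;\OO\otimes\Q/\Z)$ which vanishes on $D$ and takes the value $1/2$ on $\theta^{\times n}$. Let $U$ be the mod $2$ reduction of its Bockstein image in $H^{mn+1}(K^n;\OO)$. Since
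$$\partial(e_{m+1}\times e_m\times\dots\times e_m)=\pm2\,e_m\times\dots\times e_m,$$
the polynomial $U$ contains the monomial
$$\xi=x_1^{m+1}x_2^m\cdots x_n^m.$$
Also, $U$ vanishes on every diagonal, so $U=VR$ for some polynomial $R$. Some monomial of $V$ must divide $\xi$, and this gives $n\le m+2$.

It remains to exclude $n=m+2$. As $U$ is the reduction of a class with coefficients in $\OO$, we have $\Sq^1U=(m+1)(x_1+\dots+x_n)U$. On the other hand, $\Sq^1V=(n-1)(x_1+\dots+x_n)V$. Hence $\Sq^1R=0$. The degree of $R$ is $m(m+1)/2>0$, so $R=\Sq^1T$ for some $T$.

Let $\mathcal M$ be the set of monomials in $x_2,\dots,x_n$ whose exponents are a permutation of $0,1,\dots,m$. The coefficient of $\xi$ in $VR$ is the sum of the coefficients in $R$ of the members of $\mathcal M$. Now $\Sq^1$ sends a monomial to the sum of all monomials obtained by raising one odd exponent by $1$. If raising an odd exponent $a$ produces a member of $\mathcal M$, then $a$ occurs exactly twice in the original monomial, and $a+1$ does not occur. Raising either occurrence gives a member of $\mathcal M$, and raising any other exponent does not. So every monomial of $T$ contributes $0$ or $2$ to the sum. Thus $\xi$ does not occur in $U$, a contradiction.

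\section{Proof of Theorem \ref{thm3}}

To prove (i) we sort the robots by height, as one does in Euclidean space \cite{F2}, but separately in each handle.

Let $\bar W$ be $M$ without the interior of its $m$-handle. We identify the interior $W$ of $\bar W$ with $M-\{\infty\}$ for a point $\infty\in M$. The initial disc and the handles are closed balls $B_\alpha$ which cover $\bar W$. The interior of each ball misses all other balls, and no point lies in more than $c+1$ of them.

The attaching spheres have positive codimension in the boundary. By choosing the attaching regions thin enough at each step, we may assume that every $B_\alpha$ contains a point $p_\alpha\in\partial\bar W$. Identify $B_\alpha-\{p_\alpha\}$ with the half-space $\R^{m-1}\times[0,\infty)$, and call the last coordinate the \emph{height}. A point of $W\cap B_\alpha$ has height zero exactly when it also lies in another ball.

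Given a configuration, call a robot a \emph{wall robot} if it lies in at least two balls. The other robots in $W$ split into \emph{rows}, the maximal sets of robots lying in one ball at one height. The \emph{type} of a configuration records which robot, if any, is at $\infty$, which balls contain each robot, the rows, and their vertical order in each ball. There are finitely many types. Define the \emph{level} of a type as the sum of the following contributions:
\begin{itemize}
\item $c+1$ for a robot at $\infty$;
\item $k-1$ for each wall robot lying in exactly $k$ balls;
\item $s-1$ for each row of $s$ robots.
\end{itemize}
The level lies between $0$ and $cn+1$.

We claim that a limit of configurations of one type has either the same type or a strictly greater level. The contribution of a wall robot increases if in the limit it enters a new ball or reaches $\infty$. In a row of $s$ robots, at most one tends to $\infty$, and the others have a common limiting height. If this height is zero, the $s$ robots contribute at least $s$ in the limit. If one of them reaches $\infty$, they contribute at least $(s-2)+(c+1)\ge s$. Merging two rows also increases the level. If none of these events occurs, the type is unchanged. This proves the claim.

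It follows that the set $\Lambda_j$ of configurations of level $j$ is locally closed in $F$, and that each of its types is open and closed in $\Lambda_j$.

Each type is contractible in $F$. Indeed, assign to each robot in $W$ one of the balls containing it, in a way depending only on the type. Let $\delta(x)$ be the minimum of $1$ and all nonzero differences of heights of robots assigned to the same ball. This function is continuous on the type. For $0\le t\le1$ raise the $i$-th robot vertically in its ball by $ti\delta(x)/(n+1)$; a robot at $\infty$ stays fixed. For $t>0$ the robots assigned to one ball have distinct positive heights, so there are no collisions. At $t=1$ their vertical order depends only on the type. The configurations with a prescribed assignment and a prescribed strict order of positive heights form a convex set in our coordinates, which can be contracted to a point.

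Since $F$ is connected, each inclusion $\Lambda_j\to F$ is null-homotopic. As $F$ is an absolute neighbourhood retract and $\Lambda_j$ is locally closed, the null-homotopy extends to an open neighbourhood of $\Lambda_j$. Therefore $\cat(F)\le cn+2$, and (i) follows.

We now prove (ii), using coefficients in $\Z_2$. Let $z,u_1,\dots,u_c$ and $z',u_1',\dots,u_c'$ be the pullbacks to $M$ of the spherical generators of $P$ and $P'$. Their squares vanish, and so does the product of any unprimed class with any primed class. Both $zu_1\cdots u_c$ and $z'u_1'\cdots u_c'$ equal the generator of $H^m(M)$.

Let $S^a$ be the sphere from which $z$ is pulled back. Placing $n$ robots along a short geodesic arc maps the unit tangent bundle of $S^a$ to $F(S^a,n)$, and each coordinate of this map is homotopic to the bundle projection. The mod $2$ Euler class of $S^a$ vanishes, so the projection is onto on $H_a$. Hence some class in $H_a(F(S^a,n))$ projects to the fundamental class of every factor. Its dual lies in $H^\ast((S^a)^n,D)$. Pulling this dual back to $(M^n,D)$ and applying (\ref{dual}), we find a class $y\in H_\ast(F)$ whose image in $H_\ast(M^n)$ is dual to
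$$\sum_{i=1}^n z\times\dots\times z\times\underset{i}{1}\times z\times\dots\times z.$$
Define $y'$ in the same way from $z'$.

For $x\in H^\ast(M)$ put $\bar x=x\times1+1\times x$, and let $\zeta=\prod_{k=1}^c\bar u_k\bar u_k'$. On $(M\times M)^n\supset F\times F$ consider the class
$$\bar z\zeta\times\bar z'\zeta\times\zeta\times\dots\times\zeta.$$
It is a product of $2cn+2$ classes vanishing on the diagonal of $F\times F$. Its value on $y\times y'$ is a sum over pairs $(i,l)$, where $i$ is the position at which $z$ is omitted and $l$ the position at which $z'$ is omitted. Each term is a product of $n$ evaluations on $[M\times M]$.

Let $\epsilon,\epsilon'\in\{0,1\}$. The multiplication rules above show that the product of $z^\epsilon\times(z')^{\epsilon'}$ with $\zeta$, $\bar z\zeta$ or $\bar z'\zeta$ is nonzero on $[M\times M]$ exactly when $(\epsilon,\epsilon')$ is $(1,1)$, $(0,1)$ or $(1,0)$, respectively. So the only nonzero term is $(i,l)=(1,2)$, and the value is $1$. The zero-divisors bound of \cite{F1} gives $\tc(F)\ge2cn+3$. Hence also $\cat(F)\ge cn+2$, and (ii) is proved.

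\end{document}
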